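# The Selberg trace formula for Dirac operators with non-unitary twists on hyperbolic surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Selberg trace formula for the Dirac operator of any real weight on any hyperbolic orbisurface of finite area, twisted by any finite-dimensional multiplier system with non-expanding cusp monodromy. The twist need not be unitary, and Jordan blocks at the cusps contribute a new term. We also continue the twisted Eisenstein series meromorphically, prove a Weyl law, and determine the divisor and functional equation of the twisted Selberg zeta function.

## 1. Known results and what is new

Bolte and Stiepan [BS] proved a trace formula for the Dirac operator of weight one on a compact hyperbolic surface, twisted by a unitary character. The strongest known results go in two directions.

* **Unitary twists, finite area.** Hejhal [He], Fischer [Fi] and Hoffmann [Ho] allow cusps, cone points and real weight. Stan [St] gives an explicit Dirac formula for spin structures that are non-trivial at the cusps.
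* **Non-unitary twists, compact quotients.** The formula is due to Müller [Mü]. It was extended by Deitmar–Monheim [DM1], Fedosova [Fe] and, for orbisurfaces with fractional weight, Bénard–Frahm–Spilioti [BFS].

The case of non-unitary twists together with cusps has remained open. Deitmar and Monheim [DM2] studied Eisenstein series for twists that are unitary at the cusps, as a first step towards a trace formula. Fedosova and Pohl [FP1] showed that the twisted Selberg product converges in a half-plane exactly when the cusp monodromy is non-expanding. They continued it meromorphically for groups with a strict transfer operator approach, and proved that the Eisenstein series converge [FP2]. They left open the trace formula, the continuation of the Eisenstein series, and the spectral meaning of the zeros. Pohl's survey of July 2026 [Po] lists a divisor formula for these twists as expected. The divisor formula of Doll and Pohl [DP] concerns unitary twists in infinite area.

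We solve these problems for all orbisurfaces of finite area and all real weights. By [FP1], our hypothesis on the twist cannot be dropped if the Selberg product is to converge. We do not treat infinite area.

The operators are not self-adjoint, so the usual spectral expansion is unavailable. We replace it by a single meromorphic function, built from the pseudo-Laplacian of Lax–Phillips and Colin de Verdière [CdV] and from Krein's resolvent formula. Our bundle metric is modelled on the growth of Hodge norms (compare [EKMZ]). As in [Mü], we treat the operator as a lower-order perturbation of a self-adjoint one.

## 2. Results

### Operators

Let $\Gamma\subset SL_2(\mathbb R)$ be discrete and cofinite with $-I\in\Gamma$, and let $X=\Gamma\backslash\mathbb H$. Sums over group elements are taken modulo $\pm I$.

Let $k\in\mathbb R$ and $j_\gamma(z)=e^{ik\arg(cz+d)}$, with $\arg\in(-\pi,\pi]$. Let $V$ be a complex vector space of dimension $r$. A *multiplier system* is a map $\chi:\Gamma\to GL(V)$ such that $J(\gamma,z)=j_\gamma(z)\chi(\gamma)$ satisfies
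$$J(\gamma\gamma',z)=J(\gamma,\gamma'z)J(\gamma',z),\qquad J(-I,z)=1.$$
A *form* is a function $f:\mathbb H\to V$ with $f(\gamma z)=J(\gamma,z)f(z)$. Forms are sections of an orbibundle $\mathcal V$ over $X$.

As in [BS], the Dirac operator acts on pairs of forms of weights $k$ and $k-2$:
$$D_k=i\begin{pmatrix}0&iy\partial_x+y\partial_y+\frac k2-1\\-iy\partial_x+y\partial_y-\frac k2&0\end{pmatrix}.$$
Its square is
$$D_k^2=\operatorname{diag}(P_k,P_{k-2})+\tfrac{(k-1)^2}4,\qquad P=P_k=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x-\tfrac14 .$$

### Cusps

For each cusp $\mathfrak a$ choose a scaling matrix $\sigma_{\mathfrak a}$ giving width one, and put $f_{\mathfrak a}(z)=j_{\sigma_{\mathfrak a}}(z)^{-1}f(\sigma_{\mathfrak a}z)$. Then $f_{\mathfrak a}(z+1)=T_{\mathfrak a}f_{\mathfrak a}(z)$ for a fixed $T_{\mathfrak a}\in GL(V)$.

**Standing hypothesis (non-expanding cusp monodromy).** All eigenvalues of all $T_{\mathfrak a}$ have modulus one.

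Write $T_{\mathfrak a}=e^{2\pi i(S_{\mathfrak a}+N_{\mathfrak a})}$. Here $S_{\mathfrak a}$ is diagonalisable with eigenvalues $\alpha\in[0,1)$, and $N_{\mathfrak a}$ is nilpotent and commutes with $S_{\mathfrak a}$. Put
$$W=\bigoplus_{\mathfrak a}\ker S_{\mathfrak a},\qquad \kappa=\dim W,\qquad N=\bigoplus_{\mathfrak a}N_{\mathfrak a}|_{\ker S_{\mathfrak a}}.$$

The function $e^{-2\pi ixN_{\mathfrak a}}f_{\mathfrak a}$ has a Fourier expansion in $x$ with frequencies $\xi\in\mathbb Z+\alpha$. Write its term of frequency zero as $y^{1/2}f^0_{\mathfrak a}(\log y)$. This defines the *constant term* $f^0(t)\in W$. One has $(Pf)^0=P^0f^0$, where
$$P^0=-\partial_t^2+(2\pi Ne^t)^2-2\pi kNe^t.$$
By Kummer's equation, $(P^0+\nu^2)U=0$ for the finite sum
$$U(t,\nu)=e^{\nu t}e^{-2\pi Ne^t}\sum_{n\ge0}\frac{(\nu+\frac{1-k}2)_n}{(2\nu+1)_n\,n!}(4\pi Ne^t)^n. \tag{1}$$
Note that $\det U(t,\nu)=e^{\kappa\nu t}$. Related expansions in weight zero appear in [FPR].

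### Resonances

A smooth form is *moderate* if each derivative of each $f_{\mathfrak a}$ grows at most polynomially as $y\to\infty$, for $0\le x\le1$.

**Definition.** A *resonant germ* at $\nu_0\in\mathbb C$ is a finite sum $f(\nu)=\sum_{j\ge1}f_j(\nu-\nu_0)^{-j}$ of moderate forms such that

1. $(P+\nu^2)f(\nu)$ has no pole at $\nu_0$;
2. $f(\nu)^0$ is the polar part at $\nu_0$ of $U(t,-\nu)v(\nu)$, for some meromorphic $W$-valued $v$.

The *multiplicity* $m(\nu_0)$ is the dimension of the space of resonant germs.

This is the usual notion of a resonance, and it involves no choice of metric. For $\nu_0\ne0$, the function $\nu^2-\nu_0^2$ is a local coordinate, and
$$\operatorname{Res}_{\nu_0}(\nu^2-\nu_0^2)^nf=(-P-\nu_0^2)^nf_1 .$$
So $f\mapsto f_1$ identifies resonant germs with the moderate generalised eigenforms that are *outgoing*, meaning that their constant term has the form $\operatorname{Res}_{\nu_0}U(t,-\nu)v(\nu)$. Cusp forms are included.

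Suppose also that $\mu^2=\frac{(k-1)^2}4-\nu_0^2\ne0$. The involution $\operatorname{diag}(1,-1)$ exchanges the generalised eigenspaces of $D_k$ for $\mu$ and $-\mu$. Hence taking the upper component maps either of them isomorphically onto the generalised eigenspace of $P$. Thus **$m(\nu_0)$ is the dimension of the space of moderate generalised $\mu$-eigenspinors of $D_k$ with outgoing upper component.** For $k=1$ we have $\mu=\pm i\nu_0$.

### Constants

At a cone point $z_0$ of order $q$, let $\gamma_0$ be the generator of the stabiliser with $\gamma_0'(z_0)=e^{2\pi i/q}$. Write the eigenvalues of $J(\gamma_0,z_0)$ as $e^{2\pi ia/q}$. Sums over $(q,a)$ run over all cone points and all eigenvalues, with multiplicity. Sums over $\alpha$ run likewise over all cusps. With $\{\cdot\}$ denoting the fractional part, set
$$A=\frac{r\operatorname{vol}X}{2\pi},\qquad \eta=\sum_{\alpha\ne0}\left(\tfrac12-\alpha\right),\qquad C_0=\kappa\log2+\sum_{\alpha\ne0}\log(2\sin\pi\alpha),$$
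$$\epsilon_l^\pm=\sum_{(q,a)}\left(\frac{q-1}{2q}-\Big\{\frac{l\pm a}q\Big\}\right),\qquad \mathcal I_k=\{j\in\mathbb Z_{\ge1}: j-|k|\notin\{1,3,5,\dots\}\},$$
$$\mathcal Q(u)=\sum_\pm\sum_{l\ge0}\epsilon_l^\pm e^{-(l+\frac12\mp\frac k2)u}+\frac{\eta\sinh\frac{ku}2+\frac\kappa2(1-\cosh\frac{ku}2)}{\sinh\frac u2}.$$
The sequences $\epsilon^\pm_l$ are periodic with mean zero. Hence $\mathcal Q(u)=O(e^{(|k|-1)u/2})$ on $(0,\infty)$.

Let $\{\gamma\}$ run over the primitive hyperbolic conjugacy classes, represented with positive trace, and let $\ell_\gamma$ be their lengths. Throughout, $s=\nu+\frac12$. Put
$$Z(s)=\prod_{\{\gamma\}}\prod_{l\ge0}\det\big(1-\chi(\gamma)e^{-(s+l)\ell_\gamma}\big),\qquad
\frac{Z'}Z(s)=\sum_{\{\gamma\}}\sum_{n\ge1}\frac{\ell_\gamma\operatorname{tr}(\chi(\gamma)^n)}{2\sinh(n\ell_\gamma/2)}e^{-\nu n\ell_\gamma}.$$
Both converge for large $\operatorname{Re}s$ (see §3). Let $\sigma_\chi$ be the abscissa of absolute convergence, in $s$, of the last series. Let $n_0$ be the size of the largest Jordan block of $N$, with $n_0=0$ if $W=0$. Set
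$$\beta_0=\max\left\{\sigma_\chi-\tfrac12,\ \tfrac12,\ \tfrac{|k|-1}2,\ \tfrac{n_0-1}2\right\}.$$

### The theorems

**Theorem 1.**

(a) For $\nu$ outside a discrete set and $v\in W$, there is a unique moderate solution $E(\nu)v$ of $(P+\nu^2)f=0$ whose constant term has the form $U(t,\nu)v+U(t,-\nu)\Phi(\nu)v$. Both $E$ and $\Phi$ are meromorphic on $\mathbb C$, and $\Phi(\nu)\Phi(-\nu)=1$. For large $\operatorname{Re}\nu$, $E(\nu)v$ is the Eisenstein series (10).

(b) The function $m$ is finite, has discrete support, and vanishes for $\operatorname{Re}\nu>\beta_0$. Moreover,
$$\sum_{|\nu|\le T}m(\nu)\sim AT^2\qquad(T\to\infty).$$

Put $\varphi=\det\Phi$, with $\varphi=1$ if $\kappa=0$.

**Theorem 2 (trace formula).** Let $\beta>\beta_0$ and $\delta>0$. Let $h$ be even and holomorphic on $|\operatorname{Im}\rho|\le\beta$, with $h(\rho)=O((1+|\rho|)^{-2-\delta})$ there. Put $g(u)=\frac1{2\pi}\int h(\rho)e^{-i\rho u}d\rho$. Then, for all $b\in(0,\frac12)$ outside a null set independent of $h$,
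$$
\begin{aligned}
&\sum_{\operatorname{Re}\nu>b}m(\nu)h(i\nu)+\frac12\sum_{|\operatorname{Re}\nu|\le b}m(\nu)h(i\nu)-\frac1{4\pi i}\int_{\operatorname{Re}\nu=b}h(i\nu)\frac{\varphi'}{\varphi}(\nu)\,d\nu\\
&\quad=-A\int_0^\infty g'(u)\frac{\cosh(ku/2)}{\sinh(u/2)}\,du+\sum_{\{\gamma\}}\sum_{n\ge1}\frac{\ell_\gamma\operatorname{tr}(\chi(\gamma)^n)\,g(n\ell_\gamma)}{2\sinh(n\ell_\gamma/2)}\\
&\qquad+\int_0^\infty g(u)\mathcal Q(u)\,du-C_0\,g(0)-\frac\kappa{2\pi}\int_{\mathbb R}h(\rho)\psi(1+i\rho)\,d\rho\\
&\qquad+\frac\kappa2h(0)+\sum_{j\in\mathcal I_k}\operatorname{rank}(N^j)\,h\Big(\frac{ij}2\Big).
\end{aligned}\tag{2}
$$
Here $\psi$ is the digamma function, and all sums and integrals converge absolutely. The formula also holds for $b=0$, if the scattering integral is read as a limit of principal values over $[-iT_n,iT_n]$ for a suitable sequence $T_n\to\infty$.

With $\psi_\pm=\psi(s\pm\frac k2)$, define
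$$
\begin{aligned}
\Omega(s)={}&-A\nu(\psi_++\psi_-)+\sum_\pm\sum_{l\ge0}\frac{\epsilon^\pm_l}{s+l\mp k/2}+\eta(\psi_+-\psi_-)\\
&+\kappa\Big(\frac{\psi_++\psi_-}2-\psi(s)-\psi(s+\tfrac12)\Big)-C_0 .
\end{aligned}
$$

**Theorem 3.** The numbers $n_l^\pm=A(\frac{\pm k-1}2-l)+\epsilon_l^\pm\pm\eta-\frac\kappa2$ are integers. The function $Z$ is meromorphic on $\mathbb C$, with divisor
$$\sum_\nu m(\nu)\big[\tfrac12+\nu\big]-\sum_{j\in\mathcal I_k}\operatorname{rank}(N^j)\big[\tfrac{1+j}2\big]-\kappa\sum_{j\ge0}\big[\tfrac{1-j}2\big]-\sum_\pm\sum_{l\ge0}n_l^\pm\big[\pm\tfrac k2-l\big].$$
There is a meromorphic $\mathcal G$ with $\mathcal G'/\mathcal G=\Omega$, and
$$(Z\mathcal G)(1-s)=\varphi(s-\tfrac12)\,(Z\mathcal G)(s).$$

**Special cases.** If $\kappa=0$, then $P$ has discrete spectrum $\{\rho_n^2\}$. The left side of (2) is then $\sum h(\rho_n)$, with algebraic multiplicities.

For $k=1$, the first term on the right equals $\frac{r\operatorname{vol}X}{4\pi}\int\rho\, h(\rho)\coth(\pi\rho)\,d\rho$. If also $\chi$ is unitary, then $\beta_0=\frac12$. So (2) contains the theorem of [BS], with the same test functions.

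The last sum in (2) has no unitary or compact counterpart. It runs over odd $j$ when $k=1$, and over even $j$ when $k=0$.

**Example.** Take $\Gamma=SL_2(\mathbb Z)$, $k=1$ and $\chi(\gamma)=\gamma$. Then $\operatorname{rank}N=1$, and $Z(s)=Z_0(s-\frac12)Z_0(s+\frac12)$, where $Z_0$ is the untwisted zeta function. The simple pole of $Z_0$ at $\frac12$ gives a pole of $Z$ at $s=1$. In Theorem 3, only the Jordan block term can produce this pole.

## 3. An adapted metric

The cusp regions $\{y>1\}$ are embedded and disjoint, by Shimizu's lemma. Fix $y_0=e^{t_0}>2$.

At each cusp choose a basis of eigenvectors of $S_{\mathfrak a}$ made of Jordan chains, $N_{\mathfrak a}e_j=e_{j-1}$ with $e_{-1}=0$. Declare it orthonormal, and define $Le_j=je_j$. Then $y^LN_{\mathfrak a}y^{-L}=y^{-1}N_{\mathfrak a}$. For $y\ge2$ put
$$\tilde f=(y/y_0)^Le^{-2\pi ixN_{\mathfrak a}}f_{\mathfrak a}.$$
This satisfies the unitary rule $\tilde f(z+1)=e^{2\pi iS_{\mathfrak a}}\tilde f(z)$. So $|f|:=|\tilde f|$ defines a metric in the cusps, and $d\tilde f$ defines a unitary connection $\nabla^u$ there. Extend both smoothly to $X$. They define the spaces $L^2$, $H^1$ and $H^{-1}$.

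The connection $\nabla=d-\frac{ik}{2y}dx$ preserves forms, and $P=-\operatorname{tr}\nabla^2-\frac{k^2+1}4$. In the gauge $\tilde f$,
$$\nabla=d+\Big(2\pi iy_0N_{\mathfrak a}-\frac{ik}2\Big)\frac{dx}y-L\frac{dy}y.$$
Thus $\nabla-\nabla^u$ and its covariant derivative are bounded on $X$. This has two consequences.

First, $P-(\nabla^u)^*\nabla^u$ is a first-order operator with bounded coefficients. Hence $P+\lambda:H^1\to H^{-1}$ is coercive for all real $\lambda\ge\lambda_0$, for some $\lambda_0$. Call its inverse $R(\lambda)$. For smooth $f$ and real $\omega\in C_c^\infty(X)$, integration by parts gives
$$\|\omega f\|_{H^1}\le C\big(\|\omega Pf\|+\|\omega f\|+\||d\omega|f\|\big).\tag{3}$$

Second, on $\mathbb H\times V$ parallel transport for $\nabla$ is multiplication by a scalar of modulus one. By Gronwall's inequality, the lifted metric satisfies
$$|v|_z\le e^{c\operatorname{dist}(z,w)}|v|_w\qquad(v\in V)\tag{4}$$
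for some constant $c$. Taking $z$ on the axis of a hyperbolic $\gamma$ shows that the eigenvalues of $\chi(\gamma)$ have modulus at most $e^{c\ell_\gamma}$. So $Z$ and $Z'/Z$ converge for $\operatorname{Re}s>1+c$.

For a $W$-valued function $u(t)$, let $u^\sharp$ be the section $y^{1/2}e^{2\pi ixN}u(\log y)$ over the cusps. Put $f^\perp=f-(f^0)^\sharp$ there. Distinct Fourier modes are orthogonal, and $P$ preserves each mode. The non-zero frequencies are bounded away from zero, so on each horocycle
$$\|yf^\perp\|\le C\|\nabla^uf^\perp\|.\tag{5}$$

**Lemma 4.** Suppose $(P+\lambda)^nf=0$ for some $\lambda\in\mathbb C$. Then $f$ is moderate if and only if $f^\perp\in L^2$ in the cusps. In that case $P^if^\perp\in H^1$ in the cusps for all $i\ge0$.

*Proof.* Let $f$ be moderate, and put $F_i=(P+\lambda)^if^\perp$. For some $a\in\mathbb R$, all $y^aF_i$ lie in $L^2$. Apply (3) with $\omega$ equal to $y^a$ times cutoffs of bounded gradient. This gives $y^aF_i\in H^1$, and then $y^{a+1}F_i\in L^2$ by (5). Iterating gives $F_i\in H^1$.

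Conversely, let $f^\perp\in L^2$. The operator $e^{tL}P^0e^{-tL}$ has constant coefficients, so $f^0$ grows at most exponentially in $t$. Hence, for $0\le x\le1$, the $L^2$ norm of $f_{\mathfrak a}$ on the hyperbolic unit ball about $x+iy$ grows at most polynomially in $y$. Interior elliptic estimates then bound all derivatives. They are uniform because $P$ is invariant under horizontal translations and dilations. ∎

## 4. The function $\Xi$

### The pseudo-Laplacian

Let $\Pi$ be the operation that deletes $(f^0)^\sharp$ above height $y_0$. On $L^2$ it is an orthogonal projection, with range $\mathcal H_{\rm in}$ and kernel $\mathcal H_{\rm out}$. Define $B:H^1\to W$ by $Bf=f^0(t_0)$. Then
$$\ker B=(H^1\cap\mathcal H_{\rm in})\oplus(H^1\cap\mathcal H_{\rm out}),$$
and the sesquilinear form of $P$ is block diagonal on this space. It defines closed operators $P_{\rm in}$ and $P_{\rm out}$. Write $R_{\rm in}(\lambda)=(P_{\rm in}+\lambda)^{-1}$, and similarly $R_{\rm out}$. The operator $P_{\rm out}$ is $P^0$ on $(t_0,\infty)$ with a Dirichlet condition.

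**Lemma 5.** $R_{\rm in}(\lambda_0)$ lies in the Schatten class $\mathcal S_p$ for every $p>1$.

*Proof.* We count the eigenvalues below $\lambda$ of the form $\|\nabla^uf\|^2$ on $H^1\cap\mathcal H_{\rm in}$, by Neumann bracketing at $y_0$. The compact part contributes $O(\lambda)$.

Above $y_0$ only frequencies $\xi\ne0$ occur, with potential $4\pi^2\xi^2y^2$. Only $O(\sqrt\lambda)$ of them contribute. For each of these, the potential exceeds $\lambda$ outside a $t$-interval of length $O(\log\lambda)$. A further Neumann cut shows that each contributes $O(\sqrt\lambda\log\lambda)$.

The total is $O(\lambda\log\lambda)$. So the inclusion $\iota:H^1\cap\mathcal H_{\rm in}\to\mathcal H_{\rm in}$ lies in $\mathcal S_{2p}$. By coercivity, $R_{\rm in}(\lambda_0)=\iota C\iota^*$ with $C$ bounded. ∎

Put $\mathfrak d(\lambda)=\det_2\big(1+(\lambda-\lambda_0)R_{\rm in}(\lambda_0)\big)$. Then
$$\mathfrak d'/\mathfrak d=\operatorname{Tr}\big(R_{\rm in}(\lambda)-R_{\rm in}(\lambda_0)\big).\tag{6}$$
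Carleman's inequality [DS, XI.9] states that for $1<p\le2$, both $|\det_2(1+K)|$ and $\|\det_2(1+K)(1+K)^{-1}\|$ are at most $C_p\exp(C_p\|K\|_p^p)$. Hence $\mathfrak d$ and $\mathfrak dR_{\rm in}$ are entire functions of $\lambda$ of order at most one.

### Boundary values

Fix $\omega\in C_c^\infty(\log2,\infty)$ equal to $1$ near $t_0$, and put $\mathsf ev=(\omega v)^\sharp$ for $v\in W$. Define
$$\mathcal D=\operatorname{dom}P_{\rm in}\oplus\Pi\mathsf eW,\qquad \hat P(f+\Pi\mathsf ev)=P_{\rm in}f+\Pi P\mathsf ev.$$
For $f\in\mathcal D$, the constant term is $H^2$ on an interval to the left of $t_0$. So the maps
$$B_0f=f^0(t_0-),\qquad B_1f=\partial_tf^0(t_0-)$$
are bounded on $\mathcal D$ in the graph norm. We use two facts.

*Restriction.* If $f$ is a moderate generalised eigenform, then $\Pi f\in\mathcal D$ and $\hat P\Pi f=\Pi Pf$. To see this, cut off $f^0$ smoothly above $t_0$ and subtract $\mathsf ef^0(t_0)$. By Lemma 4 the result lies in $\ker B$, and $P$ maps it into $L^2$. Block diagonality gives the claim.

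*Gluing.* Let $f\in\mathcal D$, and let $u$ be smooth on $[t_0,\infty)$ with $u(t_0)=B_0f$. Extend $u^\sharp$ by zero below $y_0$. Then $f+u^\sharp\in H^1_{\rm loc}$, and the jump formula for $-\partial_t^2$ gives
$$P(f+u^\sharp)=\hat Pf+(P^0u)^\sharp+B^*\big(B_1f-u'(t_0)\big).\tag{7}$$

Where $R_{\rm in}(\lambda)$ exists, the unique $f\in\mathcal D$ with $(\hat P+\lambda)f=0$ and $B_0f=v$ is
$$\mathcal P(\lambda)v=\Pi\mathsf ev-R_{\rm in}(\lambda)\Pi(P+\lambda)\mathsf ev.$$
Put $M(\lambda)=B_1\mathcal P(\lambda)$, and define
$$F(\nu)=M(\nu^2)U(t_0,-\nu)-\partial_tU(t_0,-\nu),\qquad \Xi(\nu)=\nu^{-\kappa}\,\mathfrak d(\nu^2)\det F(\nu).$$
We have $B_1R_{\rm in}(\lambda)=B_1R_{\rm in}(\lambda_0)\big(1-(\lambda-\lambda_0)R_{\rm in}(\lambda)\big)$, so $\mathfrak dM$ is entire of order at most one. Therefore **$\Xi$ is a quotient of entire functions of order at most two.**

For large real $\nu$, glue $\mathcal P(\nu^2)U(t_0,-\nu)v$ to $U(t,-\nu)v$. The result $f$ lies in $H^1$, and (7) gives $(P+\nu^2)f=B^*F(\nu)v$. With $\Theta(\lambda)=BR(\lambda)B^*$, this says
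$$\Theta(\nu^2)F(\nu)=U(t_0,-\nu).\tag{8}$$
In particular $\Theta(\nu^2)$ and $F(\nu)$ are invertible for such $\nu$, and $\Xi\not\equiv0$.

## 5. Resonances and Eisenstein series

**Proposition 6.** The divisor of $\Xi$ is
$$\sum_\nu m(\nu)[\nu]-\kappa[0]-\sum_{j\in\mathcal I_k}\operatorname{rank}(N^j)\,[j/2].$$

*Proof.* Fix $\nu_0$.

*Step 1: a holomorphic frame of outgoing solutions.* By (1), the poles of $U(t,-\nu)$ are simple and lie among the points $j/2$, $j\ge1$. Only terms with $n\ge j$ contribute to the residue at $j/2$. Substituting $n=j+n'$ gives
$$\operatorname{Res}_{\nu=j/2}U(t,-\nu)=c_j\Big(\frac{1-j-k}2\Big)_j\,U(t,j/2)N^j,\qquad c_j\ne0.$$
The Pochhammer symbol is non-zero exactly when $j\in\mathcal I_k$.

If $\nu_0=j/2$ with $j\in\mathcal I_k$, let $C(\nu)$ be $1$ on $\ker N^j$ and $\nu-\nu_0$ on a complement. Otherwise let $C=1$. Then $\tilde U(t,\nu)=U(t,-\nu)C(\nu)$ is holomorphic at $\nu_0$.

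The map $v\mapsto\tilde U(\cdot,\nu_0)v$ is injective, as one sees by letting $t\to-\infty$. When $C=1$, the leading term is $e^{-\nu_0t}v$. In the other case it is $e^{-jt/2}v$ for $v\in\ker N^j$, and a non-zero multiple of $e^{jt/2}N^jv$ for $v$ in the complement.

So the Cauchy data of $\tilde U$ at $t_0$ have a holomorphic left inverse. Consequently, for meromorphic $v$, the polar parts of $v$ and $\tilde Uv$ determine each other.

*Step 2: a Fredholm family.* Define $\mathcal A(\nu):\mathcal D\oplus W\to\mathcal H_{\rm in}\oplus W\oplus W$ by
$$\mathcal A(\nu)(f,v)=\big((\hat P+\nu^2)f,\ B_0f-\tilde U(t_0,\nu)v,\ B_1f-\partial_t\tilde U(t_0,\nu)v\big).$$
By restriction and Step 1, each resonant germ gives a polar part $(\Pi f,v)$ that $\mathcal A$ maps to a holomorphic function.

Conversely, given such a polar part, glue its first component to the polar part of $\tilde Uv$. By (7), condition 1 of the definition holds in the sense of distributions. The coefficients are therefore smooth generalised eigenforms, and they are moderate by Lemma 4. Condition 2 holds for $t\ge t_0$, and hence for all $t$ by uniqueness for ordinary differential equations.

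The two constructions are inverse to each other. So $m(\nu_0)$ is the dimension of the space of polar parts that $\mathcal A$ makes holomorphic.

*Step 3: counting.* We use the Gohberg–Sigal theorem [GS]. A finitely meromorphic Fredholm family that is invertible on a punctured disc about $\nu_0$ has the form
$$E_1(\nu)\Big(\Pi_0+\sum_i(\nu-\nu_0)^{d_i}\Pi_i\Big)E_2(\nu).$$
Here $E_1,E_2$ are holomorphic and invertible, the $\Pi_i$ are finitely many mutually annihilating rank-one projections, and $\Pi_0=1-\sum\Pi_i$. The index $\sum d_i$ equals the trace of the residue of the logarithmic derivative, and it is additive under products. For a holomorphic family, the factorisation shows that the index is the dimension found in Step 2.

Let $\mathcal A_0$ be $\mathcal A$ with its third component replaced by $v$. It is triangular, with diagonal $(P_{\rm in}+\nu^2,1,1)$. By (6), its index is $\operatorname{ord}_{\nu_0}\mathfrak d(\nu^2)$. The family $\mathcal A\mathcal A_0^{-1}$ is triangular, with diagonal $(1,1,FC)$. So $\mathcal A$, a finite-rank perturbation of $\mathcal A_0$, is Fredholm and invertible on a punctured disc, and
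$$m(\nu_0)=\operatorname{ord}_{\nu_0}\big(\mathfrak d(\nu^2)\det F(\nu)\det C(\nu)\big).$$
In the exceptional case, $\det C$ vanishes to order $\operatorname{rank}N^j$. The factor $\nu^{-\kappa}$ in $\Xi$ gives the remaining term. ∎

**Proof of Theorem 1(a).** Let $\nu$ be generic. By restriction and gluing, a moderate eigenform with constant term $u=U(t,\nu)v+U(t,-\nu)v'$ exists exactly when $M(\nu^2)u(t_0)=u'(t_0)$, and it is then unique. This condition reads $F(-\nu)v+F(\nu)v'=0$. Hence $E$ is meromorphic, and
$$\Phi(\nu)=-F(\nu)^{-1}F(-\nu),\qquad \varphi(\nu)=\Xi(-\nu)/\Xi(\nu).\tag{9}$$
In particular $\Phi(\nu)\Phi(-\nu)=1$.

Let $\theta_{\mathfrak a}$ be the function on $\mathbb H$ given in the coordinate of $\mathfrak a$ by $y^{1/2}e^{2\pi ixN}U(\log y,\nu)v_{\mathfrak a}$. Consider
$$\sum_{\mathfrak a}\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}J(\gamma,z)^{-1}\theta_{\mathfrak a}(\gamma z).\tag{10}$$
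The norm $|\theta_{\mathfrak a}|$ is periodic in $x$. By (1) and (4), it is at most $Cy^{\operatorname{Re}\nu+1/2-c}|v|$ for $y\le1$, uniformly for $\operatorname{Re}\nu\ge1$.

Let $\operatorname{Re}\nu\ge\beta_1:=\beta_0+c+r+2$. Comparison with the classical Eisenstein series at $s=2$ shows that (10) converges. It also shows that in the cusps, (10) differs from $(U(\cdot,\nu)v)^\sharp$ by a section of norm at most $C|v|$, uniformly in $\nu$. The constant term of this difference is a bounded solution on $[t_0,\infty)$, so it has the form $U(t,-\nu)v'$. By Lemma 4 and uniqueness, (10) equals $E(\nu)v$. ∎

Evaluating that bounded constant term at $t_0$ also gives
$$\|\Phi(\nu)\|\le Ce^{t_0\operatorname{Re}\nu}\qquad(\operatorname{Re}\nu\ge\beta_1).\tag{11}$$

## 6. The trace of the resolvent

**Proposition 7.** There is a constant $c_1$ such that
$$\frac{\Xi'}\Xi(\nu)=\frac{Z'}Z(s)+\Omega(s)+2c_1\nu\qquad(\operatorname{Re}\nu>\beta_0).\tag{12}$$

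*Proof.* Let $\nu$ and $\nu_1$ be real and large. In this proof, $[u]$ means $u(\nu)-u(\nu_1)$. Let $X_Y$ be $X$ with the cusps cut at height $Y$, and let $1_Y$ be its indicator function. We compute
$$\tau(Y)=\operatorname{Tr}\big(1_Y[R(\nu^2)]1_Y\big)$$
in two ways as $Y\to\infty$.

*Spectral computation.* The operator $R-RB^*\Theta^{-1}BR$ maps into $\ker B$, and it inverts the form of $P+\lambda$ on that space. So it equals $R_{\rm in}\oplus R_{\rm out}$, which is Krein's formula:
$$R=R_{\rm in}\oplus R_{\rm out}+RB^*\Theta^{-1}BR.$$
The last term has finite rank. Since $\Theta'=-BR^2B^*$, equation (8) shows that its trace is
$$-\partial_\lambda\log\det\Theta=\frac1{2\nu}\big(\partial_\nu\log\det F+\kappa t_0\big).$$
The operator $[R_{\rm in}]$ is of trace class, with trace $[\frac1{2\nu}\partial_\nu\log\mathfrak d(\nu^2)]$ by (6). Inserting $1_Y$ changes these two traces by $o(1)$.

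The operator $1_YR_{\rm out}1_Y$ maps into $H^2$ of a bounded interval, so it is of trace class. Put $U_\pm=U(\cdot,\pm\nu)$. These matrices commute and have Wronskian $2\nu$. So the kernel of $R_{\rm out}$ is
$$\frac1{2\nu}\Big(U_+(t_<)-U_+(t_0)U_-(t_0)^{-1}U_-(t_<)\Big)U_-(t_>),$$
where $t_<$ and $t_>$ are the smaller and larger argument. This is a polynomial in $N$, so its trace is $\kappa$ times its value at $N=0$. On the diagonal that trace is $\kappa(1-e^{-2\nu(t-t_0)})/2\nu$. Integrating over $t_0<t<\log Y$ and adding the three contributions gives
$$\tau(Y)=\Big[\frac1{2\nu}\Big(\frac{\Xi'}\Xi+\kappa\log Y+\frac\kappa{2\nu}\Big)\Big]+o(1).\tag{13}$$

*Classical scalar integrals.* Let $G_\nu(z,w)$ be the kernel of $(P+\nu^2)^{-1}$ on scalar functions on $\mathbb H$. Its modulus depends only on the distance, has a logarithmic singularity, and is $O(e^{-s\operatorname{dist}(z,w)})$ at infinity. The kernel $\mathcal K=[G_\nu]$ is continuous.

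We use the following classical evaluations ([Fi, Chs. 1–2], [He, Ch. 9]), written in our notation. They do not involve the twist. Integrals in $z$ are with respect to hyperbolic area.

* **Identity.** $\mathcal K(z,z)=-\frac1{4\pi}[\psi_++\psi_-]$.
* **Hyperbolic.**
$$\int_{1<|z|<e^\ell}\mathcal K(z,e^{n\ell}z)=\Big[\frac1{2\nu}\,\frac{\ell e^{-\nu n\ell}}{2\sinh(n\ell/2)}\Big].$$
* **Elliptic.** If $\gamma z_0=z_0$ and $\gamma'(z_0)=\zeta^{-1}\ne1$, then
$$\int_{\mathbb H}\mathcal K(z,\gamma z)\frac{j_\gamma(z)}{j_\gamma(z_0)}=\Big[\frac1{2\nu}\sum_\pm\sum_{l\ge0}\frac{\zeta^{\mp l}}{(1-\zeta^{\pm1})(s+l\mp k/2)}\Big].$$
* **Parabolic.**
$$\int_0^Y\sum_{n\ne0}e^{2\pi in\alpha}\mathcal K(iy,iy+n)\frac{dy}{y^2}=\Big[\frac{p_\alpha}{2\nu}\Big]+o(1),$$
where
$$p_\alpha=(\tfrac12-\alpha)(\psi_+-\psi_-)-\log(2\sin\pi\alpha)\qquad(0<\alpha<1),$$
$$p_0=\log\tfrac Y2+\tfrac1{2\nu}+\tfrac12(\psi_++\psi_-)-\psi(s)-\psi(s+\tfrac12).$$

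*Geometric computation.* Let $f$ be a smooth form with compact support in $X$, and put $u(z)=\int_{\mathbb H}G_\nu(z,w)f(w)$. The function $|G_\nu|e^{c\operatorname{dist}}$ is integrable on $\mathbb H$. By (4) and Schur's test, $u$ is a form in $L^2$. It solves $(P+\nu^2)u=f$, and it lies in $H^1$ by (3). Hence $u=R(\nu^2)f$.

So $[R]$ has the continuous kernel $\sum_\gamma\mathcal K(z,\gamma w)J(\gamma,w)$, and
$$\tau(Y)=\int_{X_Y}\sum_\gamma\mathcal K(z,\gamma z)\operatorname{tr}J(\gamma,z).$$
The sum converges absolutely and uniformly on $X_Y$. We group it by conjugacy classes and unfold. This uses only the cocycle rule and cyclicity of the trace.

The identity gives the first term of $\Omega$. The hyperbolic classes give $Z'/Z$. For these, the bound $|\operatorname{tr}(\chi(\gamma)^n)|\le re^{cn\ell_\gamma}$ justifies letting $Y\to\infty$ under the sum.

At a cone point, the classes $\gamma_0^{-n}$ with $0<n<q$ have weight $1/q$ and $\zeta=e^{2\pi in/q}$. Also $\operatorname{tr}J(\gamma_0^{-n},z_0)=\sum_a\zeta^{-a}$. The elementary identity
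$$\frac1q\sum_{\zeta^q=1,\ \zeta\ne1}\frac{\zeta^{-l}}{1-\zeta}=\frac{q-1}{2q}-\Big\{\frac lq\Big\}\qquad(l\in\mathbb Z)$$
turns their contribution into the $\epsilon_l^\pm$ terms of $\Omega$.

At a cusp, unfolding gives the strip $0<x<1$, $0<y<Y$, minus horoballs that lie below height $1/Y$. These horoballs contribute $o(1)$. Since $\operatorname{tr}T_{\mathfrak a}^n=\sum_\alpha e^{2\pi in\alpha}$, the nilpotent part drops out, and the scalar parabolic formula applies.

Adding up,
$$\tau(Y)=\Big[\frac1{2\nu}\Big(\frac{Z'}Z+\Omega+\kappa\log Y+\frac\kappa{2\nu}\Big)\Big]+o(1).$$
Comparison with (13) proves (12) for large real $\nu$. The right side of (12) is holomorphic for $\operatorname{Re}\nu>\beta_0$, so the identity extends to that half-plane. ∎

Propositions 6 and 7 prove Theorem 1(b), except for the Weyl law.

## 7. Completion of the proofs

Since $\Xi$ is a quotient of entire functions of order at most two, it has $O(T^{2+\varepsilon})$ zeros and poles in $|\nu|\le T$, for each $\varepsilon>0$. For $|\nu|\le T$, Hadamard's factorisation gives
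$$
\begin{aligned}
\frac{\Xi'}\Xi(\nu)&=\sum_{|a|\le2T}\frac{\operatorname{ord}_a\Xi}{\nu-a}+O(T^{1+\varepsilon}),\\
\log|\Xi(\nu)|&=\sum_{|a|\le2T}\operatorname{ord}_a\Xi\cdot\log|\nu-a|+O(T^{2+\varepsilon}).
\end{aligned}\tag{14}
$$

### Proof of Theorem 2

The area integral of $|\nu-a|^{-1}$ over $|\operatorname{Re}\nu|\le\beta$, $|\nu|\le T$ is $O(\log T)$, uniformly in $a$. Using (14) and summing dyadically, we get for every $\delta>0$
$$\iint_{|\operatorname{Re}\nu|\le\beta}\Big|\frac{\Xi'}\Xi(\nu)\Big|(1+|\nu|)^{-2-\delta}<\infty.\tag{15}$$
Put
$$I(x)=\frac1{2\pi i}\int_{\operatorname{Re}\nu=x}h(i\nu)\frac{\Xi'}\Xi(\nu)\,d\nu.$$
Apply Fubini's theorem to (15) with $\delta=1,\frac12,\frac13,\dots$. It shows that $I(\pm b)$ converges absolutely for all $b$ outside a null set independent of $h$. It also gives heights $T_n\to\infty$ such that the integrals across the strip at $\operatorname{Im}\nu=\pm T_n$ tend to zero.

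By the residue theorem,
$$I(\beta)-I(b)=\sum_{\operatorname{Re}a>b}\operatorname{ord}_a\Xi\cdot h(ia),\qquad I(b)-I(-b)=\sum_{|\operatorname{Re}a|\le b}\operatorname{ord}_a\Xi\cdot h(ia).$$
Both sums converge absolutely, by the bound on the number of zeros. Since $h$ is even, (9) gives
$$I(b)+I(-b)=-\frac1{2\pi i}\int_{\operatorname{Re}\nu=b}h(i\nu)\frac{\varphi'}\varphi(\nu)\,d\nu.$$
Together with Proposition 6, these three identities show that $I(\beta)$ is the left side of (2) minus the last line of (2). For $b=0$, shift the contour directly to the imaginary axis. Poles on the axis contribute half residues, and the same conclusion follows.

It remains to evaluate $I(\beta)$ using (12). A contour shift gives
$$g(u)=\frac1{2\pi i}\int_{\operatorname{Re}\nu=\beta}h(i\nu)e^{-\nu u}\,d\nu.$$
This may be differentiated once. It shows that $g$ and $g'$ are $O(e^{-\beta|u|})$ and that $g'$ is locally Hölder continuous. Also $g'(0)=0$, because $g$ is even. These facts give absolute convergence on the right side of (2).

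The term $2c_1\nu$ contributes $-2c_1g'(0)=0$. The series $Z'/Z$ contributes the hyperbolic sum. By Gauss's formula
$$\psi(a)=\int_0^\infty\Big(\frac{e^{-u}}u-\frac{e^{-au}}{1-e^{-u}}\Big)du,$$
we can write
$$\Omega(s)=-A\nu(\psi_++\psi_-)+\int_0^\infty e^{-\nu u}\mathcal Q(u)\,du-C_0-\kappa\psi(1+\nu).$$
The last three terms give the third line of (2).

In the first term, insert Gauss's formula again. For $\operatorname{Re}\nu=\beta$, the integral of the modulus of its integrand is $O(\log(2+|\nu|))$, so Fubini's theorem applies. The part $e^{-u}/u$ is multiplied by $g'(0)=0$. What remains is
$$-A\int_0^\infty g'(u)\frac{\cosh(ku/2)}{\sinh(u/2)}\,du.$$
This proves (2). ∎

### Proof of Theorem 3

The function $\Omega$ has only simple poles. Its residues are $n_l^\pm$ at $s=\pm\frac k2-l$ for $l\ge0$, and $\kappa$ at $s=0,-\frac12,-1,\dots$. Residues add where these points coincide.

Let $\mathsf g$ be the genus of $X$ and $n_c$ the number of cusps. The Gauss–Bonnet formula gives
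$$A=r\Big(2\mathsf g-2+n_c+\sum_{\text{cone points}}\big(1-\tfrac1q\big)\Big).$$
Substituting this into the definition of $n_l^\pm$, we find
$$n_l^\pm\equiv\pm\Big(\frac{kA}2-\sum_{(q,a)}\frac aq-\sum\alpha\Big)\pmod1.$$

The bracket is an integer. Indeed, $\nabla$ induces a connection on $\det\mathcal V$ with curvature $-\frac{ikr}2d\mathrm{vol}$. Remove small neighbourhoods of the cusps and cone points. By Stokes' theorem, the product of the boundary holonomies is $\exp(\frac{ikr}2\cdot\text{area})$. As the neighbourhoods shrink, these holonomies tend to $\det T_{\mathfrak a}$ and $\det J(\gamma_0,z_0)$. So
$$e^{2\pi i(\sum\alpha+\sum a/q)}=e^{\pi ikA}.$$

All residues of $\Omega$ are therefore integers, and $\mathcal G$ exists. By (12),
$$(Z\mathcal G)(\tfrac12+\nu)=\text{const}\cdot e^{-c_1\nu^2}\,\Xi(\nu).$$
This continues $Z$ to $\mathbb C$. Proposition 6 gives the divisor, and (9) gives the functional equation. ∎

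### Proof of the Weyl law

Put $u(\nu)=\operatorname{Re}(-A\nu^2\log\nu+c_1\nu^2)$ for $\operatorname{Re}\nu\ge0$, and extend by $u(-\nu)=u(\nu)$. This function is continuous, and it is harmonic off the imaginary axis. Its normal derivative jumps by $2\pi A|\rho|$ at $i\rho$. We claim that
$$\iint_{|\nu|\le T}\big|\log|\Xi|-u\big|=O(T^{3+\varepsilon}).\tag{16}$$

For $\operatorname{Re}\nu\ge\beta_1$, integrating (12) and using Stirling's formula gives $\log|\Xi|=u+O(|\nu|\log|\nu|)$. The strip $|\operatorname{Re}\nu|\le\beta_1$ contributes $O(T^{3+\varepsilon})$, by (14). By (9), it remains to show that $\big|\log|\varphi|\big|$ has integral $O(T^3)$ over $\operatorname{Re}\nu>\beta_1$, $|\nu|\le T$.

By (11), for large $C$ the function
$$w(z)=C(1+\operatorname{Re}z)-\log|\varphi(\beta_1+z)|$$
is non-negative and superharmonic on $\operatorname{Re}z>0$. Let $z_T$ be a point where $w$ attains its minimum on the circle $|z-3T|=T$. Outside that circle, the minimum principle gives
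$$w(z)\ge\frac{w(z_T)}{\log7}\,\log\Big|\frac{z+3T}{z-3T}\Big|.$$
Evaluating at a fixed point where $w$ is finite gives $w(z_T)=O(T)$. For $0<x\le T$, Poisson's inequality in the half-plane $\operatorname{Re}z>x$ then gives
$$\int_{-T}^Tw(x+iy)\,dy\le CT\,w(z_T)=O(T^2).$$
Integrating in $x$ proves (16).

Now let $\omega\in C_c^\infty(\mathbb C)$. Integrate $\log|\Xi|-u$ against the Euclidean Laplacian of $\omega(\nu/T)$, which is $O(T^{-2})$. By (16),
$$\sum_a\operatorname{ord}_a\Xi\cdot\omega(a/T)=AT^2\int_{\mathbb R}\omega(i\rho)|\rho|\,d\rho+O(T^{1+\varepsilon}).$$
The function $m$ is non-negative, and it differs from $\operatorname{ord}\Xi$ at only finitely many points. Approximating the indicator of the unit disc from above and below gives $\sum_{|\nu|\le T}m(\nu)\sim AT^2$. ∎
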